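\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Claim}{Claim}[Thm]
\newcommand{\prf}{\noindent{\bf Proof\ \ }}
\newcommand{\prfofClaim}{\noindent$\vdash$\ \ }
\newcommand{\qedof}[1]{\hspace*{\fill}\mbox{$\Box$~(#1)}\par\medskip}
\newcommand{\qedofClaim}%
  {\hspace*{\fill}\mbox{$\dashv$~(Claim~\theClaim)}\par\medskip}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\calD}{{\cal D}}
\newcommand{\calG}{{\cal G}}
\newcommand{\calH}{{\cal H}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\upper}{\mathbin{\uparrow}}
\newcommand{\Imp}{$\,\Rightarrow\,$}

\title{\bf A short proof of the Fuchino-Soukup theorem\\
on the weak Freese-Nation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\kappa$ be a regular cardinal. A {\em $\kappa$-FN mapping} on a
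partial ordering $P$ assigns to each $p\in P$ a set $f(p)\subseteq P$ of
size less than $\kappa$, in such a way that $f(p)\cap f(q)$ meets the
interval $[p,q]$ whenever $p\leq q$. If such a mapping exists, $P$ has the
{\em $\kappa$-Freese-Nation property} ($\kappa$-FN).

The case $\kappa=\aleph_0$ goes back to the work of Freese and Nation
\cite{FN} on projective lattices. The case $\kappa=\aleph_1$ is the weak
Freese-Nation property of Heindorf and Shapiro \cite{HS}. The general
notion is due to Fuchino, Koppelberg and Shelah \cite{FKS}, who
characterized it by a condition on the sets $P\cap M$, for elementary
submodels $M\supseteq\kappa$ of size $\kappa$. In applications one would
like to test only those $M$ which are unions of $\in$-chains of smaller
models, the $V_\kappa$-like ones. The main theorem of Fuchino and Soukup
\cite[Theorem 10]{FS} says that this is enough, given a mild assumption on
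cardinal arithmetic and the principle $\Box^{***}_{\kappa,\mu}$, a variant
of the very weak square of Foreman and Magidor \cite{FM}. They also showed
that the conclusion fails under GCH and Chang's conjecture for
$\aleph_\omega$. This note gives a simpler proof of their theorem, with the
same hypotheses and the same conclusion.

The proof in \cite{FS} represents $P$ as the union of a continuous chain of
smaller $\kappa$-sub-orderings, shows that these inherit the hypothesis on
$P$, and extends $\kappa$-FN mappings along the chain by a lemma from
\cite{FKS}. At successors of cardinals of cofinality less than $\kappa$,
the chain comes from a Jensen matrix of elementary submodels. This matrix
is built from Skolem hulls in a $\kappa$-sequence of expanded structures
\cite[Theorem 7]{FS}.

Later arguments in this area use long sequences of submodels. Milovich
\cite{Mi} reproved the characterization of \cite{FKS} in this way.
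D.~Soukup and L.~Soukup \cite[Theorem 12.1]{SS} derived the $\aleph_1$-FN
of $([\mu]^{\aleph_0},\subseteq)$ from CH and a high Davies tree. Brian,
Dow, Milovich and Yengulalp \cite{BDMY} constructed $\kappa$-high Davies
trees from GCH and a form of the very weak square. The construction of
these high trees takes considerable work, and their existence implies
$2^{<\kappa}=\kappa$, which the theorem does not assume. We know of no
earlier proof of the full theorem other than the original one.

In section \ref{records} we read off a $\kappa$-FN mapping from a
well-ordering of $P$, by taking the first element of each interval. If a
well-ordering fails to give such a mapping, the failure is witnessed by
$\kappa$ points, and any $\kappa$ of these points still witness it. We are
therefore free to thin out. In section \ref{char} this lets us apply
$\Box^{***}_{\kappa,\mu}$ directly, with one use of the pigeonhole
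principle (Theorem \ref{main}). The proof of the hard implication uses no
elementary submodels. It needs no inheritance or extension lemma, and it
never has to show that a set of size greater than $\kappa$ is a
$\kappa$-sub-ordering. No result of the papers cited is assumed.

Several ingredients are borrowed. The easy implications are proved as in
\cite{FKS} and \cite{FS}. The induction on cardinality and its division
into two cases follow \cite{FS}, and Claim \ref{chain} adapts the
construction in Claim 10.1 there. The sets $Y_{\alpha,\theta}$ in our
Case II are what remains of the Jensen matrix, and the use of
$\cf(\mu)<\kappa$ to fix the second index also occurs in
\cite[Theorem 7]{FS}. Lemma \ref{first} is a two-sided form of the
familiar device of taking the first element below each point. That device
is used in \cite[section 3]{BDMY} with a well-ordering assembled from
blocks, as ours is. Finally, our good well-orderings resemble those which
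define the coloring number of a graph; the analogy between that number and
the $\kappa$-FN was pointed out by Fuchino \cite{Fu}.

We use the following notation. From now on $\kappa$ is regular and
uncountable, and a set is {\em small} if its cardinality is less than
$\kappa$. For $Q\subseteq P$ and $p\in P$, put
$Q\restr p=\{q\in Q:q\leq p\}$ and $Q\upper p=\{q\in Q:q\geq p\}$. We write
$Q\leq_\kappa P$, and call $Q$ a {\em $\kappa$-sub-ordering}, if for all
$p\in P$ the set $Q\restr p$ has a small cofinal subset and $Q\upper p$ has
a small coinitial subset. Increasing sequences of sets may have
repetitions. As in \cite{FKS}, a ``sufficiently large'' $\chi$ is
understood to be regular, so small subsets of $\calH(\chi)$ are elements of
$\calH(\chi)$.

\section{Records and good sets}\label{records}

Fix a partial ordering $P$, and let $Q\subseteq P$ be equipped with a
well-ordering. The words ``first'' and ``precedes'' refer to this
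well-ordering, while intervals refer to the ordering of $P$. Given
$p\in P$, call $r\in Q$ a {\em lower record for $p$} if $r\leq p$ and $r$
is the first element of $Q\cap[r,p]$. Call $r$ an {\em upper record for
$p$} if $r\geq p$ and $r$ is the first element of $Q\cap[p,r]$.

A set $Q\subseteq P$ is {\em good} if it has a well-ordering in which every
$p\in P$ has fewer than $\kappa$ records, lower or upper. In particular,
small sets are good.

\begin{Lemma}\label{first}
If $P$ itself is good, then $P$ has the $\kappa$-FN.
\end{Lemma}
\prf
Let $f(p)$ be the set of records for $p$. If $p\leq q$, then the first
element $r$ of $[p,q]$ is also the first element of $[p,r]$ and of $[r,q]$.
Hence $r\in f(p)\cap f(q)$.
\qedof{Lemma \ref{first}}

\begin{Lemma}\label{union}
Let $E$ be a set of ordinals and $(Q_\alpha)_{\alpha\in E}$ an increasing
sequence of good sets. Suppose that
\begin{itemize}
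\item[$(*)$] whenever $(\alpha_i)_{i<\kappa}$ is strictly increasing in $E$
and $r_i\in Q_{\alpha_i}$ for $i<\kappa$, there is $R\leq_\kappa P$ such
that $R\subseteq\bigcup_{i<\kappa}Q_{\alpha_i}$ and $r_i\in R$ for $\kappa$
many $i$.
\end{itemize}
Then $Q=\bigcup_{\alpha\in E}Q_\alpha$ is good.
\end{Lemma}
\prf
Fix a well-ordering of each $Q_\alpha$ witnessing that it is good.
Well-order $Q$ by listing the blocks
$Q_\alpha\setminus\bigcup_{\beta\in E\cap\alpha}Q_\beta$ one after another,
each in the order inherited from $Q_\alpha$. If $r$ is in block $\alpha$,
its predecessors in $Q_\alpha$ still precede it in $Q$. So if $r$ is a
record for $p$ in $Q$, it is one in $Q_\alpha$. Thus each block contains
fewer than $\kappa$ records for $p$.

Suppose that some $p\in P$ has at least $\kappa$ records in $Q$, say lower
ones; the other case is dual. Since $\kappa$ is regular, there are a
strictly increasing sequence $(\alpha_i)_{i<\kappa}$ and lower records
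$r_i$ for $p$ with $r_i$ in block $\alpha_i$. Take $R$ as in $(*)$ and a
small cofinal set $S\subseteq R\restr p$. Then $S\subseteq Q_{\alpha_j}$
for some $j<\kappa$. Choose $i>j$ with $r_i\in R$, and then $s\in S$ with
$r_i\leq s\leq p$. As $s$ lies in an earlier block than $r_i$, the point
$r_i$ is not a lower record for $p$, a contradiction.
\qedof{Lemma \ref{union}}

\section{The characterization theorem}\label{char}

We recall the notions from \cite{FKS} and \cite{FS} which occur in the
theorem. The game $\calG^\kappa(P)$ has $\kappa$ rounds. In each round
Player I and then Player II name a small subset of $P$ which includes all
earlier moves. Player II wins if the union of all moves is a
$\kappa$-sub-ordering of $P$. A strategy for Player II is {\em simple} if
it answers each move $A$ by a set $\tau(A)$ depending only on $A$.

Let $\calD\subseteq[\calH(\chi)]^{<\kappa}$. A set is
{\em $\calD$-approachable} if it is the union of an increasing sequence
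$(N_i)_{i<\kappa}$ of members of $\calD$ with $N_i\in N_{i+1}$ for all $i$.
Such a set has cardinality $\kappa$. A model $M\prec\calH(\chi)$ is
{\em $V_\kappa$-like} if it is the union of such a sequence of small
elementary submodels.

For a cardinal $\mu>\kappa$, the principle $\Box^{***}_{\kappa,\mu}$
provides sets $C_\xi$, $\xi<\mu^+$, and a club $E\subseteq\mu^+$ such that
every $\delta\in E$ of cofinality at least $\kappa$ satisfies:
\begin{itemize}
\item[y1)] $C_\delta$ is an unbounded subset of $\delta$;
\item[y2)] each small subset of $C_\delta$ is included in a small set
$C_\xi\subseteq\delta$ with $\xi<\delta$.
\end{itemize}

\begin{Thm}\label{main}
{\rm(Fuchino and Soukup \cite[Theorem 10]{FS})}
Let $\kappa\leq\lambda$ be cardinals, with $\kappa$ regular and
uncountable. Assume that, for all cardinals $\mu$ with
$\kappa<\mu<\lambda$,
\begin{itemize}
\item[\rm i)] if $\cf(\mu)\geq\kappa$, then
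$\cf([\mu]^{<\kappa},\subseteq)=\mu$;
\item[\rm ii)] if $\cf(\mu)<\kappa$, then $\Box^{***}_{\kappa,\mu}$ holds.
\end{itemize}
Then the following conditions on a partial ordering $P$ with
$|P|\leq\lambda$ are equivalent:
\begin{itemize}
\item[\rm 1)] $P$ has the $\kappa$-FN;
\item[\rm 2)] some simple strategy wins $\calG^\kappa(P)$ for Player II;
\item[\rm 3)] $P\cap M\leq_\kappa P$ for all $V_\kappa$-like
$M\prec\calH(\chi)$ with $P,\kappa\in M$;
\item[\rm 4)] there is a cofinal $\calD\subseteq[\calH(\chi)]^{<\kappa}$
such that $P\cap M\leq_\kappa P$ for all $\calD$-approachable $M$.
\end{itemize}
Each of\/ {\rm 3)} and\/ {\rm 4)} may be read either for some or for every
sufficiently large $\chi$.
\end{Thm}
\prf
Fix any sufficiently large $\chi$. Since 1) does not mention $\chi$, it is
enough to prove the equivalence for this $\chi$.

1)\Imp2): Given a $\kappa$-FN mapping $f$, let
$\tau(A)=A\cup\bigcup_{q\in A}f(q)$. The union $Q$ of a play following
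$\tau$ is closed under $f$. Hence, for each $p\in P$, the small set
$f(p)\cap(Q\restr p)$ is cofinal in $Q\restr p$, and dually for
$Q\upper p$.

2)\Imp3): Let $(N_i)_{i<\kappa}$ witness that $M$ is $V_\kappa$-like, where
$P,\kappa\in M$. The least ordinal outside $N_i$ belongs to $N_{i+1}$, so
these ordinals increase strictly with $i$ and $\kappa\subseteq M$.
Consequently small elements of $M$ are subsets of $M$. By elementarity $M$
contains a simple winning strategy $\tau$. Each $\tau(P\cap N_j)$ is a
small element of $M$, and so is included in some $N_k$. Thus, against
$\tau$, Player I can play in each round $i$ a set $P\cap N_j$ with
$j\geq i$. The union of this play is $P\cap M$, whence
$P\cap M\leq_\kappa P$.

3)\Imp4): Let $\calD$ consist of all small $N\prec\calH(\chi)$ with
$P,\kappa\in N$. This family is cofinal, and every $\calD$-approachable set
is a $V_\kappa$-like elementary submodel containing $P$ and $\kappa$.

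4)\Imp1): Let $\calD$ be as in 4). For each $Y\subseteq\calH(\chi)$, choose
$\calD_Y\subseteq\calD$ of least cardinality such that every small subset
of $Y$ is included in a member of $\calD_Y$. Put
\[ \textstyle Y^*=\calD_Y\cup\bigcup\calD_Y\ \subseteq\ \calH(\chi). \]
The size of $Y^*$ is bounded as follows:
\begin{itemize}
\item[a)] if $Y$ is small, then so is $Y^*$;
\item[b)] if $\theta<\lambda$ is a cardinal with $\cf(\theta)\geq\kappa$
and $|Y|\leq\theta$, then $|Y^*|\leq\theta$.
\end{itemize}
Indeed, in a) we have $|\calD_Y|=1$. In b) we have
$|\calD_Y|\leq\cf([\theta]^{<\kappa},\subseteq)=\theta$, by i) if
$\theta>\kappa$ and by regularity if $\theta=\kappa$.

\begin{Claim}\label{chain}
Suppose that $Y_i\subseteq\calH(\chi)$ and $r_i\in P\cap Y_i$ for
$i<\kappa$, and that $Y_j^*\subseteq Y_i$ whenever $j<i$. Then there is
$R\leq_\kappa P$ with
$\{r_i:i<\kappa\}\subseteq R\subseteq\bigcup_{i<\kappa}Y_i$.
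\end{Claim}
\prfofClaim
Recursively choose $N_i\in\calD_{Y_i}$ including the set
$\{r_i\}\cup\bigcup_{j<i}(N_j\cup\{N_j\})$. This set is small, and it is a
subset of $Y_i$ because $N_j\cup\{N_j\}\subseteq Y_j^*$. The union
$M=\bigcup_{i<\kappa}N_i$ is $\calD$-approachable, and
$N_i\subseteq Y_{i+1}$ for all $i$. Take $R=P\cap M$.
\qedofClaim

By Lemma \ref{first}, the next claim with $X=P$ finishes the proof.

\begin{Claim}\label{cover}
Every $X\subseteq P$ is included in a good set of cardinality $|X|$.
\end{Claim}
\prfofClaim
We use induction on $\nu=|X|\leq\lambda$. Small sets are good, so let
$\nu\geq\kappa$. Write $X=\bigcup_{\alpha<\cf(\nu)}X_\alpha$ with
$|X_\alpha|<\nu$. By recursion on $\alpha<\cf(\nu)$ we choose sets
$Q_\alpha\subseteq P$ and $Y_\alpha\subseteq\calH(\chi)$, both of size less
than $\nu$. At stage $\alpha$, the induction hypothesis first gives a good
set
\[ Q_\alpha\ \supseteq\
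   X_\alpha\cup\bigcup_{\beta<\alpha}\bigl(Q_\beta\cup(P\cap Y_\beta)\bigr)
\]
of size less than $\nu$. Then $Y_\alpha$ is defined according to the two
cases below. In each case we find an unbounded $E\subseteq\cf(\nu)$ such
that
\begin{itemize}
\item[$(**)$] whenever $(\alpha_i)_{i<\kappa}$ is strictly increasing in
$E$ with supremum $\delta$ and $r_i\in Q_{\alpha_i}$ for $i<\kappa$, there
is $R\leq_\kappa P$ such that $R\subseteq\bigcup_{\beta<\delta}Y_\beta$ and
$r_i\in R$ for $\kappa$ many $i$.
\end{itemize}
This implies $(*)$, since $P\cap Y_\beta\subseteq Q_{\alpha_i}$ for
$\beta<\alpha_i$. By Lemma \ref{union}, the set
$\bigcup_{\alpha\in E}Q_\alpha$ is then good. It includes $X$ and has size
$\nu$, as required.

\medskip\noindent
{\bf Case I\,:} $\nu=\kappa$, or $\nu$ is a limit cardinal above $\kappa$,
or $\nu=\mu^+$ with $\cf(\mu)\geq\kappa$. Here $|Y|<\nu$ implies
$|Y^*|<\nu$: use respectively a), or b) with $\theta=\max(\kappa,|Y|^+)$,
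or b) with $\theta=\mu$. So we may put
\[ Y_\alpha=Q_\alpha\cup\bigcup_{\beta<\alpha}Y_\beta^* . \]
Claim \ref{chain}, applied to $(Y_{\alpha_i})_{i<\kappa}$, gives $(**)$ for
$E=\cf(\nu)$.

\medskip\noindent
{\bf Case II\,:} $\nu=\mu^+$ with $\cf(\mu)<\kappa<\mu$. By ii), fix
$(C_\xi)_{\xi<\nu}$ and a club $E$ witnessing $\Box^{***}_{\kappa,\mu}$.
Let $\theta$ range over the regular cardinals with $\kappa\leq\theta<\mu$;
these are unbounded in $\mu$. At stage $\alpha$, choose an injection
$e_\alpha:Q_\alpha\times\alpha\to\mu$. Let $Y_{\alpha,\theta}$ be the union
of the sets
\[ \{r\}\cup\bigcup_{\beta\in C_\xi\cap\alpha}Y_{\beta,\theta}^* \]
over all $(r,\xi)\in Q_\alpha\times\alpha$ such that
$e_\alpha(r,\xi)<\theta$ and $C_\xi$ is small. There are at most $\theta$
such pairs, so $|Y_{\alpha,\theta}|\leq\theta$ by b) and induction on
$\alpha$. Put $Y_\alpha=\bigcup_\theta Y_{\alpha,\theta}$, a set of size at
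most $\mu$.

To check $(**)$, let $\alpha_i$, $r_i$ and $\delta$ be given. Since $\nu$
is regular and greater than $\kappa$, we have $\delta<\nu$. So
$\delta\in E$ and $\cf(\delta)=\kappa$. We choose $\xi_i<\delta$ and
$\gamma_i\in C_\delta$ by recursion on $i<\kappa$. By y2), take $\xi_i$
such that $C_{\xi_i}$ is small and includes $\{\gamma_j:j<i\}$. By y1),
take $\gamma_i$ above $\alpha_i$, $\xi_i$ and all $\gamma_j$ with $j<i$.
Then $(r_i,\xi_i)\in Q_{\gamma_i}\times\gamma_i$. As $\kappa$ is regular
and $\cf(\mu)<\kappa$, there is a single $\theta$ for which
\[ I=\{\,i<\kappa: e_{\gamma_i}(r_i,\xi_i)<\theta\,\} \]
has size $\kappa$. For $i\in I$, the pair $(r_i,\xi_i)$ contributes to
$Y_{\gamma_i,\theta}$, and $\gamma_j\in C_{\xi_i}\cap\gamma_i$ for $j<i$.
Therefore
\[ r_i\in Y_{\gamma_i,\theta}\qquad\mbox{and}\qquad
   Y_{\gamma_j,\theta}^*\subseteq Y_{\gamma_i,\theta}
   \quad\mbox{for all }j<i .
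\]
Claim \ref{chain}, applied to $(Y_{\gamma_i,\theta})_{i\in I}$, gives
$R\leq_\kappa P$ with
$\{r_i:i\in I\}\subseteq R\subseteq\bigcup_{\beta<\delta}Y_\beta$. This
proves $(**)$.
\qedofClaim
\noindent\qedof{Theorem \ref{main}}

Note that y1) and y2) were used only at ordinals of cofinality exactly
$\kappa$. The theorem therefore remains true if ii) is restricted to these
ordinals.

\end{document}
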